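\documentclass[onecolumn]{revtex4}
\usepackage{amsmath}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Delimiting the Di-diquarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that the one-gluon exchange potential, with the color mixing retained in full, does not bind a hidden-flavor system $Q\bar Q q\bar q$ at any number of colors $N_c\ge 3$ if $m_Q/m_q\ge 9/2$. For four arbitrary masses the binding at large $N_c$ is shown to be governed by the factor $\xi$ by which both quarks outweigh both antiquarks (or vice versa): it is absent for $\xi\le N_c/340$ and present for $\xi\ge 40N_c$. The proofs are analytic and use no expansion in $1/N_c$ or in the mass ratios.
\end{abstract}

\maketitle

\section{Introduction}

Since the discovery of $X(3872)$~\cite{belle} many four-quark mesons with hidden charm or bottom have been found, and they have been joined by the doubly charmed $T_{cc}^+$~\cite{lhcb}. The competing descriptions of these states are meson molecules, hadro-quarkonium, and di-diquarks, i.e.\ color-antisymmetric diquarks bound to antidiquarks. Voloshin~\cite{mv} has argued that gluon exchange, the usual motivation for di-diquarks, does not in fact support them for hidden flavor. At large $N_c$ the term in the potential that mixes the two color configurations exceeds the diquark attraction by a factor of order $N_c$, and in his argument only a double-heavy diquark can make up for this factor. The argument compares entries of the potential matrix. My purpose is to establish what happens in the spectrum, including at $N_c=3$.

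Binding of $QQ\bar q\bar q$ at a large ratio $M/m$ of the quark masses has long been known~\cite{art}, and its absence for $Q\bar Qq\bar q$ with chromoelectric forces is generally expected~\cite{jmr}. For Coulomb forces at $N_c=3$, variational~\cite{clv} and Monte Carlo~\cite{aw} calculations find $QQ\bar q\bar q$ bound for $m/M$ below about 0.15, and see no binding at equal masses. Such calculations approach the energy from above and cannot exclude a bound state. Lower bounds of the Hall--Post type do exclude binding for some frozen color configurations, but with the mixing included they fall below the threshold~\cite{rvv}.

The closest earlier work is that of Allaman et al.~\cite{aenrs}, based on the $1/N_c$ expansion. They construct Born--Oppenheimer bound states for $M/m\gg N_c$. For other mass patterns, including hidden flavor, they argue against binding by applying a Bargmann--Schwinger condition to an effective description of slow mesons. They also point out an unresolved conflict with the critical ratio $M/m\propto N_c^{3/2}$ of Ref.~\cite{clv}. In the Abelian problem Gridnev and Greiner~\cite{gg} have proved a criterion that excludes binding of $M^+M^-m^+m^-$ for $M/m$ above about 59. The projection on the ground state of the tightest pair, which they attribute to Thirring, is also used here.

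I consider the Hamiltonian of Refs.~\cite{mv,clv,aenrs},
\be
H=\sum_i \frac{\vec p_i^{\,2}}{2m_i}+V,\qquad V=\alpha_s\sum_{i<j}\frac{T_i^aT_j^a}{r_{ij}},
\label{ham}
\ee
for a color singlet at rest made of quarks 1, 3 and antiquarks 2, 4. `Binding' means that the spectrum of $H$ extends below the lowest two-meson threshold. Define
\be
\xi=\max\left\{1,\ \frac{\min(m_1,m_3)}{\max(m_2,m_4)},\ \frac{\min(m_2,m_4)}{\max(m_1,m_3)}\right\}.
\ee
The following statements hold for every $N_c\ge3$.
\begin{enumerate}
\item[(I)] {\it There is no binding for $m_1=m_2=M$, $m_3=m_4=m$ if $M/m\ge 9/2$.}
\item[(II)] {\it For arbitrary masses there is no binding if $N_c\ge 340\,\xi$.}
\item[(III)] {\it For arbitrary masses there is binding if $\xi\ge 40\,N_c$.}
\end{enumerate}
To my knowledge (I) is the first proof of absence of binding at $N_c=3$ with the color mixing included. Statements (II) and (III) establish the linear law predicted in Ref.~\cite{aenrs} for the full four-body problem, uniformly in all four masses.

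After setting up the two color channels I prove the three statements in turn, and end with remarks on their scope.

\section{Color channels}

Rescale lengths and energies so that $C_F\alpha_s=2$, where $C_F=(N_c^2-1)/2N_c$, and denote
\be
v_A=\frac1{r_{12}}+\frac1{r_{34}},\quad v_B=\frac1{r_{14}}+\frac1{r_{23}},\quad v_D=\frac1{r_{13}}+\frac1{r_{24}},\quad \kappa_{ij}=\frac{2m_im_j}{m_i+m_j}.
\ee
A singlet pair has the binding energy $\kappa=\kappa_{ij}$. Its Hamiltonian counted from the ground state, $h=p^2/\kappa-2/r+\kappa$, annihilates $\phi_\kappa=(\kappa^3/\pi)^{1/2}e^{-\kappa r}$, and $h\ge 3\kappa/4$ on functions orthogonal to $\phi_\kappa$. In the ground state $\la r\ra=3/2\kappa$, $\la r^2\ra=3/\kappa^2$ and $\la r^{-2}\ra=2\kappa^2$.

By relabeling and charge conjugation one can take $m_1\ge m_3\ge m_4$ and $m_2\ge m_4$, so that $\xi=\max(1,m_3/m_2)$. Since $\kappa_{ij}$ is a convex function of $1/m_i+1/m_j$, the lowest two-meson threshold is at $-E$, where
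\be
E=\kappa_{12}+\kappa_{34},\qquad \Delta\equiv E-\kappa_{14}-\kappa_{23}\ge0 .
\ee

Let $|A\ra$ be the color state with singlet pairs (12)(34), and $|B\ra$ that with (14)(23). Their overlap is $1/N_c$. On overall singlets complementary pairs have equal $T_i^aT_j^a$, and $T_1^a(T_2^a+T_3^a+T_4^a)=-C_F$. This gives
\be
\la A|V|A\ra=-2v_A,\quad \la B|V|B\ra=-2v_B,\quad \la B|V|A\ra=-\frac{2}{N_c}(v_A+v_B-v_D),
\label{vab}
\ee
which is the potential of Ref.~\cite{mv} in a non-orthogonal basis. For lower bounds it suffices to consider real smooth wave functions of compact support. I write $K[f]$ for $\la f|K|f\ra$, and $T$ for the kinetic energy of the relative motion. For $\psi=f|A\ra+g|B\ra$ one has
\be
{\cal Q}\equiv\la\psi|H+E|\psi\ra=K_A[f]+K_B[g]+\frac2{N_c}\la g|K_X|f\ra,
\label{q}
\ee
\be
K_{A,B}=T+E-2v_{A,B}\ge0,\qquad K_X=K_A-2(v_B-v_D)=K_B-2(v_A-v_D).
\label{kx}
\ee
Absence of binding means ${\cal Q}\ge0$ for all $f,g$. The three operators do not depend on $N_c$. Therefore, if ${\cal Q}\ge0$ holds at some $N_c$, it holds at every larger $N_c$, and (I) needs to be proved only at $N_c=3$.

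Three standard inequalities~\cite{rs} will be used. The first is the Coulomb ground state bound: if $\vec\Pi$ is a combination of momenta with $[y_j,\Pi_k]=i\ell\,\delta_{jk}$, then
\be
\Pi^2-\lambda/|\vec y|\ge-\lambda^2/4\ell^2 .
\label{coul}
\ee
The second is the Hardy inequality in three dimensions, $\|F/|\vec x-\vec x_0|\|\le2\|\nabla F\|$. The third states that for $W\ge0$
\be
\int WF^2\,d^3x\le{\cal N}[W]\int|\nabla F|^2d^3x,\qquad {\cal N}[W]=\sup_{\vec x\,'}\int\frac{W(\vec x)\,d^3x}{4\pi|\vec x-\vec x\,'|}.
\label{kato}
\ee
(This is the Schur test for the Birman--Schwinger kernel, with the test function $\sqrt W$.) If $W$ depends only on the distance $y$ from some point, the supremum is reached at that point, and ${\cal N}=\int_0^\infty yW\,dy$.

\section{Hidden flavor}

Set $N_c=3$, $m=1$ and $M\ge9/2$, so that $E=M+1$, and denote $\mu=M/(M+1)$. The state orthogonal to $|A\ra$ is $|8\ra=(3|B\ra-|A\ra)/\sqrt8$, in which the heavy pair is a color octet. For $\psi=\psi_1|A\ra+\psi_8|8\ra$, Eq.~(\ref{vab}) gives
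\be
{\cal Q}=K_A[\psi_1]+K_8[\psi_8]-\sqrt2\,\la\psi_8|v_B-v_D|\psi_1\ra,\qquad K_8=T+M+1+\tfrac14v_A-\tfrac74v_B-\tfrac12v_D .
\label{q8}
\ee
I use the coordinates $\vec R=\vec r_1-\vec r_2$, $\vec r=\vec r_3-\vec r_4$ and $\vec x=(\vec r_1+\vec r_2-\vec r_3-\vec r_4)/2$, in which
\be
T=\pi_x^2+\pi_R^2+\pi_r^2,\qquad \vec\pi_x=\frac{-i\nabla_x}{2\sqrt\mu},\quad \vec\pi_R=\frac{-i\nabla_R}{\sqrt M},\quad \vec\pi_r=-i\nabla_r .
\ee
Split $\psi_1=f_0+f_1$, where $f_0=\phi_M(R)F(\vec x,\vec r)$ contains the ground state of quarkonium and $f_1$ is orthogonal to $\phi_M$ at each $\vec x,\vec r$. Since $K_A=h_{12}+h_{34}+\pi_x^2$, one has $K_A[\psi_1]=K_A[f_0]+K_A[f_1]$. The plan is to bound the mixing of each part by its own energy plus a portion of $K_8$, and then to show that the remainder of $K_8$ is positive.

The distances in $v_B$ are $|\vec x\pm(\vec R+\vec r)/2|$, and those in $v_D$ are $|\vec x\pm(\vec R-\vec r)/2|$. Define $\sin\delta=1/\sqrt{M+1}$ and $\cos\delta=\sqrt\mu$. Apply Eq.~(\ref{coul}) to the two terms of $v_B$ with $\vec\Pi_\pm=[\alpha\vec\pi_x\pm(\beta\vec\pi_R+\gamma\vec\pi_r)]/\sqrt2$. For both terms $\ell=(\alpha+\beta\sin\delta+\gamma\cos\delta)/\sqrt{8\mu}$. Adding the results, and treating $v_D$ in the same way, one obtains inequalities of the Hall--Post type,
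\be
\alpha^2\pi_x^2+(\beta\vec\pi_R\pm\gamma\vec\pi_r)^2-\lambda\,v_{B,D}\ge-\frac{4\mu\lambda^2}{(\alpha+\beta\sin\delta+\gamma\cos\delta)^2},
\label{hp}
\ee
with the upper sign for $v_B$ and the lower for $v_D$.

{\it Excited quarkonium.} On $f_1$ one has $h_{12}\ge3M/4$, while Eq.~(\ref{coul}) gives $h_{34}\ge\frac49\pi_r^2-\frac45$. Hence
\be
K_A[f_1]\ge G_1[f_1],\qquad G_1=\pi_x^2+\tfrac49\pi_r^2+\sigma,\qquad \sigma=\tfrac34M-\tfrac45 .
\ee
Take $(\alpha,\beta,\gamma)=(1,0,\frac23)$ in Eq.~(\ref{hp}), and $\lambda^2=\sigma L^2/4\mu$ with $L=1+\frac23\cos\delta$. It follows that both $v_B$ and $v_D$ lie between $0$ and $G_1/\lambda$. Their difference then lies between $\pm G_1/\lambda$, so that $|\la\psi_8|v_B-v_D|f_1\ra|\le\lambda^{-1}\sqrt{G_1[\psi_8]\,G_1[f_1]}$. Thus
\be
\sqrt2\,|\la\psi_8|v_B-v_D|f_1\ra|\le K_A[f_1]+c\,G_1[\psi_8],\qquad c=\frac{2\mu}{\sigma L^2}.
\label{f1}
\ee
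At $M=9/2$ one has $\mu=9/11$, $\sigma=2.575$ and $L^2>2.569$. With growing $M$ the ratio $\mu/\sigma$ decreases and $L$ increases. In the entire range, therefore,
\be
c<\tfrac14,\qquad c\,\sigma<0.779\,\mu .
\label{cb}
\ee

{\it Ground state quarkonium.} For $f_0$ there is no energy gap, and only $K_A[f_0]\ge\|\nabla_xF\|^2/4\mu$ is available. The portion of $K_8$ assigned to this part is
\be
G_0=\frac34\pi_R^2+\frac M{27}+\frac1{4R},
\ee
where the last term is the repulsion in the octet pair. The radial kinetic energy obeys $p_{\rm rad}^2+k^2\ge2k/R$. With $k=2M/9$ this shows that in the partial wave $l$ of the variable $\vec R$
\be
G_0\ge\omega_l(R)=\frac{3\,l(l+1)}{4MR^2}+\frac7{12R}.
\ee
Let $W_l$ be the square of the $l$-th partial wave of $v_B-v_D$, averaged over the directions of $\vec R$. Since $f_0$ does not depend on these directions, completing the square in each wave gives
\be
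\sqrt2\,|\la\psi_8|v_B-v_D|f_0\ra|\le G_0[\psi_8]+\frac12\sum_l\int\frac{W_l}{\omega_l}\,\phi_M^2F^2\,d^3R\,d^3r\,d^3x .
\label{pw}
\ee
One has $v_B-v_D=U(\vec x+\vec r/2)-U(\vec x-\vec r/2)$, where
\be
U(\vec y)=\frac1{|\vec y+\vec R/2|}-\frac1{|\vec y-\vec R/2|}=-2\sum_{l\ \rm odd}k_l(y)\,P_l(\hat y\cdot\hat R),\qquad k_l=\frac{y_<^l}{y_>^{l+1}},
\ee
and $y_<$, $y_>$ are the smaller and the larger of $y$ and $R/2$. For a single $U$ the mean square of the $l$-th wave is $4k_l^2/(2l+1)$, and
\be
{\cal N}\left[\frac{4k_l^2}{2l+1}\right]=\frac4{2l+1}\left(\frac1{2l+2}+\frac1{2l}\right)=\frac2{l(l+1)} .
\ee
Consequently $W_l$, as a function of $\vec x$, has ${\cal N}[W_l]\le8/l(l+1)$ at any $R$ and $\vec r$. The sum of these bounds over odd $l\ge3$ is $4(2\ln2-1)<1.546$.

For the dipole wave the bound can be halved, because the interference between the light quark and antiquark is destructive. Indeed, $\hat y\,k_1(y)$ is the electrostatic field of a uniformly and positively charged ball of radius $R/2$. Thus $W_1=\frac43|\vec{\cal E}_+-\vec{\cal E}_-|^2$, where $\vec{\cal E}_\pm$ are the fields of two such balls. Consider first two unit point charges at a distance $d$ from each other and at distances $d_1,d_2$ from $\vec x\,'$. Their potentials satisfy $2\nabla\varphi_1\cdot\nabla\varphi_2=\nabla^2(\varphi_1\varphi_2)-\varphi_1\nabla^2\varphi_2-\varphi_2\nabla^2\varphi_1$, whence
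\be
\int\frac{\nabla\varphi_1\cdot\nabla\varphi_2}{4\pi|\vec x-\vec x\,'|}\,d^3x=\frac{d_1+d_2-d}{2\,d\,d_1d_2}\ge0
\ee
by the triangle inequality. By superposition the same integral of $\vec{\cal E}_+\cdot\vec{\cal E}_-$ is nonnegative. The cross term can then be dropped, leaving ${\cal N}[W_1]\le2$.

It remains to average $1/\omega_l$ with $\phi_M^2$. For $a,b>0$ the function $(a/u+b/v)^{-1}$ is concave in $(u,v)$. Jensen's inequality with $u=R^2$ and $v=R$ gives
\be
\la\omega_l^{-1}\ra\le\frac1M\left[\frac{l(l+1)}4+\frac7{18}\right]^{-1}.
\ee
The right side is $9/(8M)$ for $l=1$ and at most $18/(61M)$ for $l\ge3$. By Eq.~(\ref{kato}) the last term of Eq.~(\ref{pw}) is therefore at most
\be
\frac1{2M}\left(\frac94+1.546\cdot\frac{18}{61}\right)\|\nabla_xF\|^2\le\frac{5.42}{M+1}\,K_A[f_0]\le K_A[f_0].
\label{f0}
\ee

{\it The octet remainder.} Equations (\ref{q8}), (\ref{f1}), (\ref{pw}) and (\ref{f0}) give ${\cal Q}\ge(K_8-G_0-c\,G_1)[\psi_8]$. Using Eq.~(\ref{cb}) and dropping the repulsion $1/4r$, one has
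\be
K_8-G_0-c\,G_1\ge\tfrac34\pi_x^2+\tfrac14\pi_R^2+\tfrac89\pi_r^2-\tfrac74v_B-\tfrac12v_D+\tfrac{26}{27}M+1-0.779\,\mu .
\ee
The kinetic terms are shared between $v_B$ and $v_D$ according to
\be
\tfrac34>0.8^2+0.33^2,\qquad \tfrac14\pi_R^2+\tfrac89\pi_r^2=\left(\tfrac14\vec\pi_R+\sqrt{\tfrac23}\,\vec\pi_r\right)^2+\left(\tfrac{\sqrt3}4\vec\pi_R-\tfrac{\sqrt2}3\vec\pi_r\right)^2 .
\ee
Two applications of Eq.~(\ref{hp}) now yield
\be
{\cal Q}\ge\mu\,(X-Y)\,\|\psi_8\|^2,\qquad X=\frac{26M+53}{27}+\frac1M,\qquad Y=0.779+\frac{49}{4L_B^2}+\frac1{L_D^2},
\label{fin}
\ee
where
\be
L_B=0.8+\tfrac14\sin\delta+\sqrt{\tfrac23}\cos\delta,\qquad L_D=0.33+\tfrac{\sqrt3}4\sin\delta+\tfrac{\sqrt2}3\cos\delta .
\ee
Both $L_B$ and $L_D$ are concave in $\delta$, so on any interval they are smallest at an end point, while $X$ increases with $M$. The needed values, rounded down, are
\be
\begin{array}{c|ccc}
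M& L_B& L_D& X\\ \hline
9/2&\ 1.645\ &\ 0.941\ &\ 6.518\ \\
6&1.650&0.930&7.907\\
\infty&1.616&0.801&\infty
\end{array}
\ee
For $9/2\le M\le6$ they give $Y<6.47<X$, and for $M\ge6$ they give $Y<7.03<X$. Hence ${\cal Q}\ge0$, which proves (I).

\section{Arbitrary masses}

For general masses the two thresholds can be degenerate, and the channels have to be treated on an equal footing. By Eq.~(\ref{q}), statement (II) follows from the estimate
\be
|\la g|K_X|f\ra|\le340\,\xi\qquad{\rm for}\quad K_A[f]=K_B[g]=1,
\label{goal}
\ee
and this normalization is assumed throughout the section.

Put $\kappa=\kappa_{12}$. The ordering of masses implies $E\le2\kappa$, $\Delta\le\kappa-\kappa_{23}$ and $\kappa\ge\min(m_1,m_2)\ge m_3/\xi$. The reduced masses $\mu_A$ and $\mu_B$ for the relative motion of the mesons in the two channels obey
\be
\mu_A\le m_3+m_4\le2\xi\kappa,\qquad \mu_B\le\min(m_1,m_2)+m_3\le2\xi\kappa .
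\ee
If $\vec x$ is the separation of the mesons in channel $A$, then $K_A=h_{12}+h_{34}-\nabla_x^2/2\mu_A$, and likewise for $K_B-\Delta$. The Hardy inequality in $\vec x$, at fixed internal coordinates, gives $\|f/r_{ij}\|\le\rho\equiv4\sqrt{\xi\kappa}$ whenever $i$ and $j$ belong to different mesons of channel $A$. The same holds for $g$ and channel $B$. Since $(v_B-v_D)^2\le v_B^2+v_D^2$, and similarly for $v_A$,
\be
\|(v_B-v_D)f\|\le\sqrt8\,\rho,\qquad \|(v_A-v_D)g\|\le\sqrt8\,\rho .
\label{hardy}
\ee

From here on $\nabla$ without a subscript acts on all coordinates, with the scalar product $\nabla f\cdot\nabla g=\sum_i\nabla_if\cdot\nabla_ig/2m_i$. In particular $|\nabla r_{ij}|^2=1/\kappa_{ij}$. Define $S_A=\kappa_{12}r_{12}+\kappa_{34}r_{34}$, $S_B=\kappa_{14}r_{14}+\kappa_{23}r_{23}$ and $D_{A,B}=\nabla+\nabla S_{A,B}$. Then
\be
K_A=D_A^\dagger D_A,\qquad K_B=D_B^\dagger D_B+\Delta,\qquad Z\equiv D_A-D_B,\qquad |Z|\le2\sqrt E\le\sqrt{8\kappa}.
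\label{dd}
\ee

The idea is to use the first form of $K_X$ in Eq.~(\ref{kx}) where $g$ is controlled by $K_B$, and the second where $f$ is controlled by $K_A$. For any function $\chi$, with $\bar\chi=1-\chi$,
\be
\nabla g\cdot\nabla f=\nabla(\chi g)\cdot\nabla f+\nabla g\cdot\nabla(\bar\chi f)-\nabla\chi\cdot(g\nabla f-f\nabla g).
\ee
Thus $\la g|K_X|f\ra$ equals $\la\chi g|K_X|f\ra+\la g|K_X|\bar\chi f\ra-\int\nabla\chi\cdot(g\nabla f-f\nabla g)$. Insert the two forms of $K_X$ in the first two terms, respectively, together with
$D_A(\chi g)=\chi(D_B+Z)g+g\nabla\chi$ and $D_B(\bar\chi f)=\bar\chi(D_A-Z)f-f\nabla\chi$.
The terms with $g\nabla f-f\nabla g$ cancel, and there remains the identity
\begin{align}
\la g|K_X|f\ra={}&\la D_Bg|D_Af\ra+\la Z\chi g|D_Af\ra-\la D_Bg|Z\bar\chi f\ra+\Delta\la g|\bar\chi f\ra\nonumber\\
&+\int(Z\cdot\nabla\chi)fg-2\la\chi g|(v_B-v_D)f\ra-2\la(v_A-v_D)g|\bar\chi f\ra .
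\label{id}
\end{align}
Denote $\eta_A=\|\bar\chi f\|$ and $\eta_B=\|\chi g\|$. Each of $\|D_Af\|$, $\|D_Bg\|$ and $\sqrt\Delta\,\|g\|$ is at most one, so that
\be
|\la g|K_X|f\ra|\le1+\sqrt\kappa\,\eta_A+\sqrt8\,(\sqrt\kappa+2\rho)(\eta_A+\eta_B)+\sqrt{8\kappa}\int|\nabla\chi|\,|fg| .
\label{est}
\ee

Suppose first that $\kappa_{23}\le4\kappa/9$. Since $\kappa_{14}-\kappa_{34}\le m_4\le\kappa_{23}$, the thresholds are separated by $\Delta\ge\kappa-2\kappa_{23}\ge\kappa/9$. The choice $\chi=1$ gives $\eta_A=0$ and $\eta_B\le3/\sqrt\kappa$. The right side of Eq.~(\ref{est}) is then less than $78\sqrt\xi$.

For $\kappa_{23}>4\kappa/9$ choose $\chi=r_{23}^2/(r_{12}^2+r_{23}^2)$. (Its singularity is harmless, since functions vanishing near $r_{12}=r_{23}=0$ are dense in the energy norm.) Differentiation gives
\be
|\nabla\chi|\le\frac{\bar\chi}{\sqrt{\kappa_{23}}\;r_{12}}+\frac{\chi}{\sqrt\kappa\;r_{23}},\qquad{\rm hence}\qquad \int|\nabla\chi|\,|fg|\le\frac\rho{\sqrt\kappa}\left(\tfrac32\eta_A+\eta_B\right).
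\ee
To bound $\eta_A$, split $f=f_0+f_1$ by projecting on the ground state of the pair (12). The gap gives $\|f_1\|^2\le4K_A[f_1]/3\kappa$. As a function of $\vec x$, the weight $\bar\chi^2$ has ${\cal N}=r_{12}^2/2$, so Eq.~(\ref{kato}) gives $\|\bar\chi f_0\|^2\le3\mu_AK_A[f_0]/\kappa^2$. The same reasoning applies to $g$ and the pair (23). By the Cauchy--Schwarz inequality,
\be
\eta_A^2\le\frac4{3\kappa}+\frac{3\mu_A}{\kappa^2}<2.71^2\,\frac\xi\kappa,\qquad
\eta_B^2\le\frac4{3\kappa_{23}}+\frac{3\mu_B}{\kappa_{23}^2}<5.78^2\,\frac\xi\kappa .
\ee
The right side of Eq.~(\ref{est}) is now at most $1+(2.8+24.1)\sqrt\xi+(192.2+111.4)\,\xi<340\,\xi$. This proves Eq.~(\ref{goal}) and hence (II). The level spacing of the meson containing particle 4 has not been used, which is why the result is uniform in $m_4$.

\section{Double-heavy diquarks}

Let now $\xi=m_3/m_2\ge40N_c\ge120$. To prove (III) it is enough to find one state with ${\cal Q}<0$. I take a function of the Heitler--London type, $\psi=f|A\ra-\tilde g|B\ra$, with
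\be
f=\phi_{\kappa_{12}}(r_{12})\,\phi_{\kappa_{34}}(r_{34})\,\phi_{5E}(r_{13}),\qquad
\tilde g=\phi_{\kappa_{14}}(r_{14})\,\phi_{\kappa_{23}}(r_{23})\,\phi_{5E}(r_{13}).
\ee
Both $f$ and $\tilde g$ are positive and have unit norm. If the two quarks or the two antiquarks are identical, $\psi$ is odd under their exchange, and the Pauli principle is satisfied with a symmetric spin state.

One has $E\le4m_2$ and $\kappa_{13}\ge m_3\ge\xi E/4$, and also $\Delta\le2m_2-\kappa_{23}=\kappa_{23}/\xi\le E/\xi$. Equation (\ref{dd}) then gives
\be
K_A[f]=\tau,\qquad K_B[\tilde g]=\tau+\Delta,\qquad \tau=\frac{25E^2}{\kappa_{13}}\le\frac{100E}\xi\le\frac56E .
\ee
In the exchange term use $K_X=K_A-2v_B+2v_D$. The first two contributions are bounded by
\be
|\la D_A\tilde g|D_Af\ra|\le(\sqrt\tau+2\sqrt E)\sqrt\tau<2.66E,\qquad 2\|v_B\tilde g\|\le2\sqrt2\,E<2.83E .
\ee
In the third keep only $1/r_{13}$. By the triangle inequality, replacing $r_{23}$ by $r_{12}$ in $\tilde g$ and $r_{34}$ by $r_{14}$ in $f$ costs at most a factor $e^{-Er_{13}}$. The integrals over the antiquark positions then produce two overlaps of the form $[4\kappa\kappa'/(\kappa+\kappa')^2]^{3/2}$. The ratios $\kappa_{23}/\kappa_{12}$ and $\kappa_{34}/\kappa_{14}$ lie between $120/121$ and 1, so the product of the overlaps exceeds 0.99. Thus
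\be
2\la\tilde g|v_D|f\ra\ge1.98\int\phi_{5E}^2(r)\,\frac{e^{-Er}}r\,d^3r=1.98\cdot\frac{500}{121}E>8.18E .
\ee
Altogether $\la\tilde g|K_X|f\ra>2.69E$, and
\be
{\cal Q}<\frac{201E}\xi-\frac{5.38E}{N_c}\le(5.025-5.38)\frac E{N_c}<0 ,
\ee
which proves (III).

For $QQ\bar q\bar q$ at large $N_c$ the onset of binding is thereby confined to $N_c/340\le M/m\le40N_c$. This decides the disagreement between Refs.~\cite{clv} and~\cite{aenrs} in favor of the latter. The law $N_c^{3/2}$ may fit a finite range of $N_c$, but it cannot be the asymptotic one.

\section{Remarks on the XYZ states}

The proof of (I) also constrains the color of states above the threshold. Let $P_8$ be the probability for the heavy pair to be an octet, and $P_w$ that of the di-diquark color state $|w\ra\propto|A\ra-|B\ra$. At $N_c=3$ one has $\la A|w\ra^2=1/3$. Together with Eq.~(\ref{fin}) this gives, for any normalized state and $M/m\ge9/2$,
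\be
\la H\ra+E\ge\left(\frac{26}{27}M+m-7.03\,\frac{Mm}{M+m}\right)P_8,\qquad \sqrt{P_w}\le\sqrt{\frac{1-P_8}3}+\sqrt{\frac{2P_8}3}.
\ee
In the present units $M$ is the binding energy of quarkonium. For $M\gg m$, any state whose energy above the threshold is small on this scale has $P_8\approx0$ and $P_w\approx1/3$. Its color content is thus that of hadro-quarkonium.

With the constituent masses $m_{u,d}=0.33$, $m_s=0.5$, $m_c=1.5$ and $m_b=4.8$\,GeV, statement (I) covers $c\bar cq\bar q$, $b\bar bq\bar q$ and $b\bar bs\bar s$. It also covers every mass ratio at which the same Hamiltonian has been found~\cite{clv,aw} to bind $QQ\bar q\bar q$. For light quarks the Coulomb potential is only a model, as it is in Ref.~\cite{mv}. The conclusion is that this force alone does not hold a hidden-flavor system together below its lowest threshold. Confinement, spin-dependent forces and pion exchange are not included, and resonances above that threshold, which is where the observed XYZ states lie, are not excluded.

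Two gaps remain within the model. At $N_c=3$ the interval $1\le M/m<9/2$, which contains $b\bar bc\bar c$ and the equal-mass systems, is not settled here; for these masses (II) applies only at $N_c\ge340$. Also, the constants in (II) and (III) are far apart, so they fix the power of $N_c$ in the critical mass ratio but not its coefficient.

\begin{thebibliography}{99}
\bibitem{belle} S.-K. Choi {\it et al.} [Belle], Phys. Rev. Lett. {\bf 91}, 262001 (2003).
\bibitem{lhcb} R. Aaij {\it et al.} [LHCb], Nature Phys. {\bf 18}, 751 (2022).
\bibitem{mv} M. B. Voloshin, {\it Deciphering the XYZ States}, arXiv:1905.13156.
\bibitem{art} J. P. Ader, J.-M. Richard and P. Taxil, Phys. Rev. D {\bf 25}, 2370 (1982).
\bibitem{jmr} J.-M. Richard, {\it Exotic hadrons: review and perspectives}, arXiv:1606.08593.
\bibitem{clv} A. Czarnecki, B. Leng and M. B. Voloshin, {\it Stability of tetrons}, arXiv:1708.04594.
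\bibitem{aw} B. Assi and M. L. Wagman, arXiv:2311.01498. For higher-order potentials see B. Assi, A. S. Kronfeld, S. Vaiva and M. L. Wagman, arXiv:2607.08817.
\bibitem{rvv} J.-M. Richard, A. Valcarce and J. Vijande, arXiv:1803.06155; arXiv:1910.08295, Sec.~8.2.
\bibitem{aenrs} H. Allaman, M. Ekhterachian, F. Nardi, R. Rattazzi and S. Stelzl, {\it Tetraquarks at large $M$ and large $N$}, arXiv:2407.18298.
\bibitem{gg} D. K. Gridnev and C. Greiner, {\it Proof that the hydrogen-antihydrogen molecule is unstable}, arXiv:math-ph/0502029.
\bibitem{rs} M. Reed and B. Simon, {\it Methods of Modern Mathematical Physics}, Vols. II and IV (Academic Press, 1975 and 1978).
\end{thebibliography}

\end{document}
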